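\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}

\title{Log-concavity in Poissonized Plancherel measures by summing over signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baslingker, Krishnapur and Madiman that every row length of a Young diagram is log-concave under the Poissonized Plancherel measure and its $\beta$ analogues. The original proof uses a discrete Pr\'ekopa--Leindler inequality and a limit theorem for ensembles of Meixner type. Ours uses neither. We split the relevant difference of products into sums over $\{-1,1\}^n$ of polynomials with non-negative coefficients, and every such sum is non-negative. The argument also proves their theorems on discrete Coulomb gases and Schur measures, and shows that the Plancherel inequality is strict and holds coefficientwise in the Poisson parameter.
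\end{abstract}

\maketitle

\section{Introduction}

A function $f:\Z\to[0,\infty)$ is log-concave if its support is an interval and $f(k-1)f(k+1)\le f(k)^2$ for every $k$. We use this property in the equivalent form
\begin{equation}\label{eq:lc}
f(u)f(v)\le f(u')f(v')\qquad\text{whenever } u'+v'=u+v \text{ and } |u'-v'|\le |u-v|.
\end{equation}
Indeed, if $f$ is log-concave and $f(u)f(v)>0$, then $\log f$ is finite and concave between $u$ and $v$, which gives \eqref{eq:lc}. Conversely, \eqref{eq:lc} contains the three-term inequality and makes $f$ positive between any two points of its support. It is clear from \eqref{eq:lc} that products and finite pointwise limits of log-concave functions are log-concave. A distribution on $\Z$ is called log-concave when its mass function is.

On $\mathbb{R}^n$, the Pr\'ekopa--Leindler inequality shows that a log-concave density has log-concave marginals. Baslingker, Krishnapur and Madiman \cite{BKM} recognized that an inequality of Halikias, Klartag and Slomka \cite{HKS} does the same job for many particle systems on $\Z$. From it they deduced that the rows of a Poissonized Plancherel diagram have log-concave lengths, a Poissonized form of a conjecture of Chen \cite{Chen}. This note makes two contributions.
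\begin{enumerate}
\item We prove their theorem, for all rows and all values of the parameters, in about a page. The inputs are \eqref{eq:lc} and the classical formula for the number of standard Young tableaux. No functional or correlation inequality is assumed.
\item The same argument gives their theorems on discrete ensembles and on Schur measures, as well as a strict and coefficientwise form of the Plancherel result.
\end{enumerate}
The proof joins two ideas from statistical mechanics: a reflection used by Sheffield \cite{Sheffield} for random surfaces, and the expansion behind the first Griffiths inequality \cite{Griffiths,KS}. Section~\ref{sec:earlier} says what is borrowed from each.

\section{Results}

\subsection{Chen's conjecture and its Poissonization}

Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be a partition, padded with zeros. Write $|\lambda|$ for its size and $d_\lambda$ for the number of standard Young tableaux of that shape. The $\beta$-Plancherel measure on partitions of $N$ is proportional to $d_\lambda^\beta$. When $\beta=2$, the row length $\lambda_1$ has the law of the length of a longest increasing subsequence in a uniform permutation of $N$ letters. Chen \cite{Chen} conjectured that this law is log-concave, and B\'ona, Lackner and Sagan \cite{BLS} proposed the analogue for involutions, which is the case $\beta=1$.

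For $\alpha,\beta>0$, the mixture of $\beta$-Plancherel measures studied in \cite{BKM} is
\[
M^{(\alpha,\beta)}(\lambda)=\frac{\alpha^{|\lambda|}c_\lambda}{Z_{\alpha,\beta}},
\qquad c_\lambda=\Big(\frac{d_\lambda}{|\lambda|!}\Big)^{\beta},
\]
where $\lambda$ ranges over all partitions. The normalizing constant $Z_{\alpha,\beta}$ is at most $\sum_N(2\alpha)^N(N!)^{-\beta/2}<\infty$, because $d_\lambda^2\le|\lambda|!$ and $N$ has at most $2^N$ partitions. The case $\beta=2$ is the Poissonized Plancherel measure. Our aim is the following theorem.

\begin{theorem}[{\cite[Theorem 1]{BKM}}]\label{thm:main}
Let $\alpha,\beta>0$ and $i\ge1$. Then $k\mapsto M^{(\alpha,\beta)}(\lambda_i=k)$ is log-concave.
\end{theorem}

Two recent preprints address Chen's conjecture itself. Xia \cite{Xia} treats all sufficiently large $N$ by asymptotic analysis, and Li \cite{Li} treats every $N$ by coupling Markov chains. Their theorems concern the first row at $\beta=2$ and fixed size, and do not contain Theorem~\ref{thm:main}.

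Our proof yields a little more.

\begin{corollary}\label{cor:strict}
Fix $\beta>0$ and $i\ge1$, and put $P_k(\alpha)=\sum_{\lambda:\lambda_i=k}\alpha^{|\lambda|}c_\lambda$. For every $k\ge1$, the power series $P_k^2-P_{k-1}P_{k+1}$ is non-zero and has non-negative coefficients. In particular, $P_k(\alpha)^2>P_{k-1}(\alpha)P_{k+1}(\alpha)$ for all $\alpha>0$.
\end{corollary}

\subsection{Log-concavity in discrete Coulomb gases}

The proof of Theorem~\ref{thm:main} uses only the fact that the weight of a diagram factors into terms that involve one row or two. So we consider weights
\begin{equation}\label{eq:W}
W(x)=\prod_{j=1}^n w_j(x_j)\prod_{1\le j<l\le n}Q_{jl}(x_j-x_l),\qquad x\in\Z^n.
\end{equation}

\begin{theorem}\label{thm:gas}
Suppose that all the functions $w_j$ and $Q_{jl}$ are log-concave and that $\sum_xW(x)<\infty$.
\begin{enumerate}
\item[(a)] For each $i$, the marginal $p(k)=\sum_{x:\,x_i=k}W(x)$ is log-concave.
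\item[(b)] For all $x,y\in\Z^n$, we have $W(x)W(y)\le W\big(\lfloor\frac{x+y}2\rfloor\big)W\big(\lceil\frac{x+y}2\rceil\big)$, with rounding done in each coordinate.
\end{enumerate}
\end{theorem}

One can impose $x_1<\dots<x_n$ by multiplying each $Q_{jl}$ by the indicator of the negative integers. Thus Theorem~\ref{thm:gas} contains the second main result of \cite{BKM}, their Theorem~4, which covers the Meixner, Charlier, Krawtchouk and Hahn ensembles. Part (b) is the property called discrete log-concavity there. We include it to recover the whole of that result, and never use it.

\subsection{Log-concavity in Schur measures}

For a sequence $a=(a_1,a_2,\dots)$, the Schur function $s_\lambda(a)$ is the sum, over semistandard tableaux of shape $\lambda$, of the product of $a_m$ over all entries $m$ of the tableau. The next result was derived in \cite{BKM} from \cite{HKS} together with a Schur positivity theorem of Lam, Postnikov and Pylyavskyy \cite{LPP}. We obtain it from Theorem~\ref{thm:gas}(a).

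\begin{theorem}[{\cite[Theorem 5]{BKM}}]\label{thm:schur}
Let $a,b$ be non-negative sequences with $\sum_\lambda s_\lambda(a)s_\lambda(b)<\infty$. Under the probability measure proportional to $s_\lambda(a)s_\lambda(b)$, every $\lambda_i$ has a log-concave distribution.
\end{theorem}

\subsection{Remarks on the method and on earlier work}\label{sec:earlier}

The proof of Theorem~\ref{thm:main} in \cite{BKM} has three steps. The first is to verify the inequality in Theorem~\ref{thm:gas}(b). The second is to pass to marginals by \cite[Theorem 1.2]{HKS}. This step carries the main difficulty: the cited theorem is proved by an induction on finite subsets of $\Z$ followed by an induction on the dimension. (Earlier one-dimensional proofs use stochastic analysis \cite{KL} or optimal transport \cite{GRST}.) The third step is to show that ensembles of Meixner type converge to $M^{(\alpha,\beta)}$. We replace the first two steps by the expansion of one finite product. The third is unnecessary, because $M^{(\alpha,\beta)}$ restricted to diagrams with at most $n$ rows already has the form \eqref{eq:W}.

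The closest earlier argument is Sheffield's proof that the height of a random surface with convex nearest-neighbour potentials is log-concave \cite[Chapter 8]{Sheffield}; see also \cite[Section 7]{CPST} and \cite{CAP}. His result is essentially Theorem~\ref{thm:gas}(a) for lattice graphs. He shifts one of two independent surfaces, attaches auxiliary random variables to the edges, and swaps the surfaces on the resulting clusters, as in the Swendsen--Wang algorithm for the Ising model. Our change of sign is his swap performed at a single site, and the ferromagnetic structure that we use underlies his construction. Ising models also arise from the signs of heights in \cite{LO}. For order-preserving maps of posets, log-concavity of marginals is due to Daykin, Daykin and Paterson \cite{DDP}. Chan and Pak \cite{CP} obtained coefficientwise refinements of it from a multivariate four functions theorem.

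In place of clusters, we sum over all signs and expand. This is the standard proof of the first Griffiths inequality \cite{Griffiths,KS}, and it takes two sentences below. Passing to the sum and difference of two copies is also a classical device \cite{Ginibre}. We claim neither ingredient as new. Our observation is that together they prove the theorems of \cite{BKM} stated above directly.

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:gas}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:gas}(a)]
Fix integers $k\le m$. We show that
\[
D:=p(m)p(k)-p(k-1)p(m+1)\ge0.
\]
Repeated use of this inequality gives \eqref{eq:lc} for $p$.

Describe a pair $x,y\in\Z^n$ by the coordinates
\[
s_j=x_j+y_j,\qquad t_j=x_j-y_j+1\qquad(1\le j\le n),
\]
and write $F(s,t)=W(x)W(y)$. This is a bijection onto the integer pairs $(s,t)$ with every $s_j+t_j$ odd, so the signs of the $t_j$ can be changed freely. The conditions $s_i=k+m$ and $|t_i|=m-k+1$ say that $(x_i,y_i)=(m,k)$ if $t_i>0$, and that $(x_i,y_i)=(k-1,m+1)$ if $t_i<0$. Hence
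\[
D=\sum_{\substack{(s,t):\ s_i=k+m,\\ |t_i|=m-k+1}}\sgn(t_i)\,F(s,t),
\]
and the sum converges absolutely. Group its terms according to $s$ and $r=(|t_1|,\dots,|t_n|)$. As $\sigma$ runs over $\{-1,1\}^n$, the vector $t=\sigma r=(\sigma_1r_1,\dots,\sigma_nr_n)$ visits each member of the group equally often, and $\sgn(t_i)=\sigma_i$ because $r_i>0$. So it suffices to prove, for each group, that
\begin{equation}\label{eq:group}
\sum_{\sigma\in\{-1,1\}^n}\sigma_i\,F(s,\sigma r)\ge0.
\end{equation}

By \eqref{eq:W}, $F(s,\sigma r)$ is a product of factors of two kinds.
\begin{itemize}
\item In $w_j(x_j)\,w_j(y_j)$, the two arguments have sum $s_j$, and the distance between them is $|t_j-1|=|r_j-\sigma_j|$. Here put $\varepsilon=\sigma_j$.
\item In $Q_{jl}(x_j-x_l)\,Q_{jl}(y_j-y_l)$, the two arguments have sum $s_j-s_l$, and the distance between them is $|t_j-t_l|=|r_j-\sigma_j\sigma_l r_l|$. Here put $\varepsilon=\sigma_j\sigma_l$.
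\end{itemize}
In both cases the sum does not depend on $\sigma$, while the distance depends only on $\varepsilon$ and is no larger for $\varepsilon=1$ than for $\varepsilon=-1$. By \eqref{eq:lc}, the factor is a function $g(\varepsilon)$ with $g(1)\ge g(-1)\ge0$. In other words, it equals $A+B\varepsilon$, where
\[
A=\tfrac12\big(g(1)+g(-1)\big)\ge0,\qquad B=\tfrac12\big(g(1)-g(-1)\big)\ge0.
\]
Multiplying out, we find that $\sigma_iF(s,\sigma r)$ is a polynomial in $\sigma_1,\dots,\sigma_n$ with non-negative coefficients. The sum of a monomial over $\{-1,1\}^n$ is $2^n$ if all its exponents are even and $0$ otherwise, and \eqref{eq:group} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge i$. For a partition with $\lambda_{n+1}=0$, the Frobenius formula \cite[(4.11)]{FH} states that
\begin{equation}\label{eq:frob}
\frac{d_\lambda}{|\lambda|!}=\frac{\prod_{1\le j<l\le n}(\lambda_j-\lambda_l+l-j)}{\prod_{j=1}^n(\lambda_j+n-j)!}.
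\end{equation}
In \eqref{eq:W}, take
\begin{equation}\label{eq:weights}
w_j(u)=\frac{\alpha^u}{\big((u+n-j)!\big)^\beta},\qquad Q_{jl}(u)=(u+l-j)^\beta\qquad\text{for }u\ge0,
\end{equation}
and let both vanish for $u<0$. These functions are log-concave, since their successive ratios $\alpha(u+n-j+1)^{-\beta}$ and $\big(1+\frac1{u+l-j}\big)^\beta$ decrease in $u\ge0$. Now $W(x)$ vanishes unless $x_1\ge\dots\ge x_n\ge0$, and in that case \eqref{eq:frob} gives $W(x)=Z_{\alpha,\beta}M^{(\alpha,\beta)}(x)$. By Theorem~\ref{thm:gas}(a),
\[
k\longmapsto M^{(\alpha,\beta)}(\lambda_i=k,\ \lambda_{n+1}=0)
\]
is log-concave. As $n\to\infty$ it increases to $M^{(\alpha,\beta)}(\lambda_i=k)$, which is therefore log-concave too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gas}(b)]
Put $x'=\lfloor\frac{x+y}2\rfloor$ and $y'=\lceil\frac{x+y}2\rceil$, so that $x'+y'=x+y$ and $y'-x'\in\{0,1\}^n$. Replace $(x,y)$ by $(x',y')$ in a factor of either kind above. Its two arguments keep their sum, and their distance becomes at most $1$, the least possible for that sum. By \eqref{eq:lc}, no factor decreases.
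\end{proof}

\section{Proofs of Corollary \ref{cor:strict} and Theorem \ref{thm:schur}}

\begin{proof}[Proof of Corollary \ref{cor:strict}]
Expand $P_k^2-P_{k-1}P_{k+1}$ as a signed sum over pairs of partitions $(\lambda,\mu)$, and collect the finitely many pairs with a given rowwise sum $s=\lambda+\mu$. Their contribution is a constant multiple of $\alpha^{|s|}$. Let $n$ be the number of rows of $s$; then $n\ge i$ because $s_i=2k>0$, and $\lambda,\mu$ have at most $n$ rows. With the weights \eqref{eq:weights} and $m=k$, the contribution is the total of the groups in Section~\ref{sec:proofs} that have this $s$. It is non-negative by \eqref{eq:group}.

Now let $s$ be the rectangle $((2k)^i)$, with $i$ rows of length $2k$. Two non-increasing sequences with constant sum are constant, so the contribution of $s$ is
\[
\alpha^{2ki}\big(c_{(k^i)}^2-c_{((k-1)^i)}\,c_{((k+1)^i)}\big).
\]
This is positive, since \eqref{eq:frob} with $n=i$ gives
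\[
\frac{c_{(k^i)}^2}{c_{((k-1)^i)}\,c_{((k+1)^i)}}
=\prod_{j=1}^i\Big(\frac{k+i-j+1}{k+i-j}\Big)^\beta=\Big(\frac{k+i}{k}\Big)^\beta>1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
Fix $N\ge i$. Encode a semistandard tableau with entries at most $N$ by its Gelfand--Tsetlin pattern: for $1\le j\le m\le N$, let $x_{m,j}$ count the entries in row $j$ that are at most $m$. The patterns are exactly the integer arrays with $x_{m,m}\ge0$ and $x_{m,j}\ge x_{m-1,j}\ge x_{m,j+1}$ for $j<m$. The shape of the tableau is $(x_{N,1},\dots,x_{N,N})$.

For $q\ge0$, let $g_q(u)=q^u$ for $u\ge0$ (with $0^0=1$) and $g_q(u)=0$ for $u<0$. Each $g_q$ is log-concave. The product
\[
\prod_{m=1}^N\Big[g_{a_m}(x_{m,m})\prod_{j<m}g_{a_m}(x_{m,j}-x_{m-1,j})\,g_1(x_{m-1,j}-x_{m,j+1})\Big]
\]
equals the weight of the tableau when the array is a pattern, and vanishes otherwise. Multiply it by the corresponding product for $b$, formed with a second array that shares only the row $m=N$ with the first. The result is a summable weight of the form \eqref{eq:W} in the entries of the two arrays. Theorem~\ref{thm:gas}(a), applied to the coordinate $x_{N,i}$, shows that
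\[
k\longmapsto\sum_{\lambda:\,\lambda_i=k}s_\lambda(a_1,\dots,a_N)\,s_\lambda(b_1,\dots,b_N)
\]
is log-concave. Let $N\to\infty$ and use monotone convergence.
\end{proof}

\section{Additional remarks and an open question}

\begin{enumerate}
\item[(i)] Here is one group of terms for the weights \eqref{eq:weights}. Take $n=2$, $i=1$, $k=m=2$, $s=(4,2)$ and $r=(1,1)$. The pairs of diagrams counted with a plus sign are $((2,1),(2,1))$ and $((2),(2,2))$. Those counted with a minus sign are $((1,1),(3,1))$ and $((1),(3,2))$. After division by $\alpha^6$, inequality \eqref{eq:group} reads $9^{-\beta}+24^{-\beta}\ge16^{-\beta}+24^{-\beta}$.

\item[(ii)] A change of sign moves boxes from one diagram to the other. It preserves $|\lambda|+|\mu|$ but not $|\lambda|$, so the argument does not apply to diagrams of a fixed size. Li's theorem \cite{Li} handles the first row in that setting, by comparing two diagrams after the same unit shift. We do not know whether the lower rows are log-concave under the Plancherel measure of fixed size, a question raised in \cite{BKM}.
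\end{enumerate}

\end{document}
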